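\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cI}{{\cal I}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cS}{{\cal S}}

\title{Unique Tomography of Black Hole Environments from a Single Conservative Resonance Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matter around a massive black hole displaces the polar to radial resonances of extreme mass ratio inspirals. Kumari et al.\ found numerically that three such resonances, sampled at fixed eccentricity and inclination, are sensitive to the mass profile but do not amount to tomography. We prove that one resonance surface, together with the orbital frequencies on it, does. For an environment with vanishing radial pressure, to first order in rotation, these data determine the mass function, the lapse and the frame dragging function at every radius reached by the resonant orbits. We assume no profile family, analyticity, matter rotation law or small environmental mass. The enclosed mass at the circular resonance is a root of an explicit quadratic built from the data, and an explicit inequality excludes the second root. The rest of the geometry follows from a singular system of Abel equations, which also gives a Lipschitz estimate for the mass function with a finite loss of derivatives. The hypotheses are conditions on the orbits and their frequencies. We verify them in vacuum at all eccentricities, and near circularity for the $3{:}2$ surface of the Dehnen benchmark sequence of Kumari et al. The results concern ideal geodesic data and are not a detector forecast.
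\end{abstract}

\section{Introduction}
\label{sec:intro}

The small body in an extreme mass ratio inspiral (EMRI) moves through a slowly changing sequence of bound geodesics \cite{BarackPound}. Along the way the polar and radial frequencies pass through rational ratios,
\begin{equation}
 \Omega_\theta/\Omega_r=Q ,
 \label{eq:res}
\end{equation}
and the inspiral undergoes transient resonances \cite{FlanaganHinderer}. Each value of $Q$ selects a surface in the space of semilatus rectum $p$, eccentricity $e$ and inclination $\iota$ \cite{Brink}. Surrounding matter deforms this surface. Einstein cluster solutions describe the matter together with its gravitational field \cite{Cardoso,Igata}, and they have been extended to slow rotation \cite{DattaSingha}.

Kumari, Pradhan, Ghaderi and Rayimbaev \cite{Kumari} computed the $3{:}2$, $5{:}3$ and $2{:}1$ resonances in such backgrounds. Within two profile families they found an approximately linear relation between the resonance spacings and a local mass slope. Their six observables, three locations and three nodal precession ratios on one $(e,\iota)$ slice, gave a badly conditioned response matrix, and they stopped short of an inverse theorem. Other inversions use circular or nearly circular motion. Frequencies along a sequence of such orbits encode vacuum multipoles \cite{Ryan} or spherical metric functions \cite{DeFalco}, with one orbit needed for each radius. Igata et al.\ \cite{Igata} recover local values in an Einstein cluster from four observables of one nearly circular orbit. Alipour et al.\ \cite{Alipour} recover the parameters of a tapered exponential halo from an ideal circular frequency track.

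We ask whether a single resonance surface determines an arbitrary profile. The surface contains only one circular radius, so all other radii must be reached through eccentric orbits. The classical obstruction is that a period function fixes the width of a potential well but not its two sides separately \cite{Landau}. In semiclassical spectral theory a second Abel transform removes this obstruction \cite{CdV,GuilleminWang}, and we borrow the idea of using two transforms. Their explicit inversions do not apply here. Both the energy and the angular momentum vary along a resonance surface, neither is given, and the Einstein equations tie the radial metric to the derivative of the unknown potential.

There are three results. First, five numbers read from the surface at $e=0$ give a quadratic equation for the enclosed mass (Proposition~\ref{prop:mass}). Second, the surface and its frequencies determine the geometry on the whole interval swept by the orbits (Theorem~\ref{thm:main}), with a stability estimate (Theorem~\ref{thm:stable}). Third, under the rotation law of Ref.~\cite{Kumari}, the location and nodal precession ratio of one resonance, as functions of $e$, determine the profile once three constants are given (Theorem~\ref{thm:ratio}). We know of no earlier result that determines a free mass profile from a single resonance.

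All statements are about conservative motion, exact in the environmental mass and linear in rotation. They use the orbit labels $(p,e,\iota)$ of Ref.~\cite{Kumari} and involve no flux model. No numerical computation enters the proofs.

Section~\ref{sec:geometry} specifies the backgrounds and Sec.~\ref{sec:orbits} defines the resonance data. Section~\ref{sec:mass} derives the mass equation. Section~\ref{sec:tomo} proves uniqueness and stability, and Sec.~\ref{sec:scope} discusses the relation to inspiral observations. Section~\ref{sec:checks} verifies the hypotheses in examples, and Sec.~\ref{sec:conclusion} concludes.

\section{Environmental Geometry with a Free Profile}
\label{sec:geometry}

\subsection{Static sector}

With $G=c=1$, the metric through first order in rotation is \cite{Hartle,DattaSingha}
\begin{equation}
 ds^2=-A\,dt^2+Y\,dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2)-2r^2\sin^2\theta\,\omega\,dt\,d\phi,
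 \qquad Y=\frac{1}{1-2m/r}.
\end{equation}
Write $D=r\,d/dr$. For vanishing radial pressure the static Einstein equations give
\begin{equation}
 Dm=4\pi r^3\rho,\qquad D\ln A=Y-1 .
 \label{eq:einstein}
\end{equation}
An \emph{environment} is a triple of smooth functions $(m,A,\omega)$ on an open interval of $r$ that satisfies Eq.~\eqref{eq:einstein}, with $A>0$ and $0<3m<r$. The last condition, equivalent to $1<Y<3$, places the interval outside any light ring. Nothing is assumed about the spacetime beyond this interval.

We use the variables
\begin{equation}
 x=r^{-2},\qquad w=1/A,\qquad z=m/r,\qquad \kappa=Dm/m .
\end{equation}
Here $\kappa$ is the slope of the total enclosed mass, black hole included. Since $D=-2x\,d/dx$,
\begin{equation}
 Y=1+\frac{2xw_x}{w},\qquad w_x>0,\qquad D\ln\frac{w}{x}=3-Y>0 .
 \label{eq:Yw}
\end{equation}
The function $w$ thus carries the whole static geometry.

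\subsection{Rotational sector}

If the matter has angular velocity $\Omega_{\rm m}(r)$, the $t\phi$ equation of Refs.~\cite{DattaSingha,Kumari} reads
\begin{equation}
 D^2\omega+(3-z\kappa Y)D\omega=2z\kappa(2-3z)Y^2(\omega-\Omega_{\rm m}).
 \label{eq:drag}
\end{equation}
Reference~\cite{Kumari} closes it with $\Omega_{\rm m}=\eta\omega$, where $0\le\eta\le1$. We use that closure only in Sec.~\ref{sec:ratio} and in the examples. Elsewhere $\omega$ is a free function, and Eq.~\eqref{eq:drag} determines $\Omega_{\rm m}$ wherever $\rho\ne0$.

\section{Bound Motion and Resonance Data}
\label{sec:orbits}

\subsection{Frequencies in terms of the turning points}

The geodesic equations separate at this order \cite{Kumari}. Let $E$ be the specific energy and $q^2$ the separation constant, with $L_z=q\cos\iota>0$. The polar motion has period $2\pi$ in the rescaled Mino time $d\vartheta=q\,d\tau/r^2$ \cite{Mino}. With $k=q^2/E^2$ and $\varepsilon=-2\sqrt k\cos\iota$, the remaining equations are
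\begin{gather}
 \left(\frac{dx}{d\vartheta}\right)^2=\frac{4x}{kY}\left[w(1+\varepsilon\omega)-kx-E^{-2}\right],
 \label{eq:radial}\\
 \frac{dt}{d\vartheta}=F\left(1+\frac{\varepsilon\omega}{2}\right),\qquad
 \frac{d\phi}{d\vartheta}=\frac{\cos\iota}{\sin^2\theta}+\omega F,\qquad F=\frac{w}{x\sqrt k}.
 \label{eq:time}
\end{gather}
The turning points are $x_\pm=(1\pm e)^2/p^2$.

Square brackets with several arguments denote divided differences:
\[
 f[a,b]=\frac{f(b)-f(a)}{b-a},\qquad f[a,b,c]=\frac{f[b,c]-f[a,b]}{c-a}.
\]
For smooth $f$ they are smooth in all arguments, including coincident ones. In the static limit the turning point conditions give
\begin{equation}
 k=w[x_-,x_+],\qquad w-kx-E^{-2}=G\,(x-x_-)(x_+-x),\qquad G=-w[x_-,x,x_+].
\end{equation}
The orbit is bound with simple turning points when $G>0$ on $[x_-,x_+]$. Its frequency ratio is
\begin{equation}
 \cQ(p,e)=\frac1\pi\int_{x_-}^{x_+}\sqrt{\frac{kY}{4xG}}\;\frac{dx}{\sqrt{(x-x_-)(x_+-x)}} .
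 \label{eq:Q}
\end{equation}
The period $1/\Omega_\theta$ is the $\vartheta$ average of $dt/d\vartheta$. The term $\cos\iota/\sin^2\theta$ averages to one, so the nodal frequency $\Omega_\phi-\Omega_\theta$ is the $t$ average of $\omega$.

For a static circular orbit one recovers the known relations \cite{Igata}
\begin{equation}
 \cQ^{-2}=\nu(r):=\frac{D\ln w_x}{Y}=1-6z+\kappa,\qquad
 \Omega_\theta^2=\frac{A(Y-1)}{2r^2}.
 \label{eq:circ}
\end{equation}
The first of them is equivalent to
\begin{equation}
 U:=DY=(Y-1)[(1+\nu)Y-3].
 \label{eq:U}
\end{equation}

\subsection{Regular resonance surfaces}

Fix $Q>0$ and $0<e_*<1$. A continuous branch $p_0(e)$ of solutions of $\cQ(p,e)=Q$, $0\le e\le e_*$, is called \emph{regular} if
\begin{enumerate}
\item[(R1)] $G>0$ on each of its orbits, and $\partial_p\cQ\neq0$;
\item[(R2)] the orbits are nested: $dx_+/de>0>dx_-/de$.
\end{enumerate}
Since $\cQ$ is smooth and even in $e$, so is $p_0$. The orbits sweep the interval
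\begin{equation}
 \cI=\left[\frac{p_0(e_*)}{1+e_*},\ \frac{p_0(e_*)}{1-e_*}\right]
\end{equation}
around the circular radius $r_c=p_0(0)$. Every simple root of $\nu(r)=Q^{-2}$ starts a regular branch, by the implicit function theorem and $p_0'(0)=0$.

To first order in rotation, the resonance surface and its frequencies have the form
\begin{equation}
 p=p_0(e)+p_1(e)\cos\iota,\qquad
 \Omega_\theta=\Omega_0(e)+\Omega_1(e)\cos\iota,\qquad
 \Omega_\phi-\Omega_\theta=\Omega_{\rm n}(e).
 \label{eq:data}
\end{equation}
The functions $p_1$, $\Omega_1$ and $\Omega_{\rm n}$ are linear in $\omega$. We call the five functions in Eq.~\eqref{eq:data} the \emph{resonance data}. Two inclinations are enough to obtain them. In the notation of Ref.~\cite{Kumari}, the nodal precession ratio is $\Pi=\Omega_{\rm n}/\Omega_0$.

\section{Enclosed Mass from the Circular Limit}
\label{sec:mass}

Let $\Omega_c=\Omega_0(0)$, and define five dimensionless numbers $P_2,T_2,N_2,\hat p,\hat\Omega$ by
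\begin{gather}
 p_0=r_c(1+P_2e^2+\dots),\qquad \Omega_0=\Omega_c(1-T_2e^2+\dots),\qquad
 \Omega_{\rm n}=\Omega_{\rm n}(0)+\Omega_cN_2e^2+\dots,\nonumber\\
 \hat p=p_1(0)/r_c,\qquad \hat\Omega=\Omega_1(0)/\Omega_c .
\end{gather}
They involve several derivatives of $m$ and $\omega$. We show that all these derivatives can be eliminated. The following abbreviations are evaluated at $r_c$, where $\nu=Q^{-2}$:
\begin{gather}
 u=\frac UY,\qquad \sigma=\frac{D\nu}{\nu},\qquad
 \lambda=\frac{D^2w_x}{Dw_x}=\nu Y+\sigma+u,\qquad \zeta=\lambda-3u,\nonumber\\
 g=3-Y-\frac{\nu Y}{2},\qquad \omega_j=\frac{D^j\omega}{\Omega_c},\qquad \bar P=P_2+\frac12 .
 \label{eq:abbr}
\end{gather}
By Eqs.~\eqref{eq:circ} and \eqref{eq:U}, $g=-D\ln\Omega_\theta$ along static circular orbits.

\subsection{Eccentricity dependence}

Put $\ln r=\bar\xi+\delta y$ with $y=\cos\psi$, so that the turning points are at $y=\pm1$. On the branch,
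\[
 \delta=e+O(e^3),\qquad \bar\xi=\ln r_c+\bar Pe^2+O(e^4).
\]
The function $W=w-kx-E^{-2}$ satisfies $DW=-2x(w_x-k)$ and vanishes at $y=\pm1$. Taylor expansion about $\bar\xi$ gives $W=\delta^2(1-y^2)\hat G$, with
\begin{align}
 k&=w_x\left[1+\tfrac16\nu Y(\lambda-4)\delta^2+O(\delta^4)\right],
 \label{eq:kexp}\\
 \hat G&=x\,Dw_x\left[1+\tfrac13(\lambda-4)(\delta y+\delta^2)
 +\tfrac1{12}(D\lambda+\lambda^2-6\lambda+12)\delta^2(1+y^2)+O(\delta^3)\right].
 \label{eq:Gexp}
\end{align}
The coefficients on the right are taken at $\bar\xi$. Equation~\eqref{eq:radial} becomes $|d\vartheta/d\psi|=(kxY/\hat G)^{1/2}$. The logarithmic derivative of this weight with respect to $\delta y$ is $-1+u/2-(\lambda-4)/6=-(2+\zeta)/6$. Hence the $\vartheta$ average of a function $f(r)$ on the branch is
\begin{equation}
 f+e^2\left[\left(\bar P-\frac{2+\zeta}{12}\right)Df+\frac14D^2f\right]+O(e^4),
 \label{eq:average}
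\end{equation}
with all terms at $r_c$. Apply this to $f=w/x$, use Eq.~\eqref{eq:kexp} for the factor $k^{-1/2}$ in $F$, and then apply it to $f=\omega w/x$. The results are
\begin{align}
 12T_2&=12\bar Pg-(3-Y)(2+\zeta)+3[(3-Y)^2-U]-\nu Y(\lambda-4),
 \label{eq:T2}\\
 4N_2&=\left(4\bar P+\tfrac{16}{3}-\tfrac13\zeta-2Y\right)\omega_1+\omega_2 .
 \label{eq:N2}
\end{align}

\subsection{Inclination dependence}

In Eq.~\eqref{eq:radial} rotation replaces $w$ by $w(1+\varepsilon\omega)$ and leaves $Y$ unchanged. It therefore multiplies $w_x$ by $1+\varepsilon[\omega-D\omega/(Y-1)]$. On the circular orbit $\varepsilon\Omega_c=-(Y-1)\cos\iota$. At fixed radius, Eqs.~\eqref{eq:time}, \eqref{eq:circ} and \eqref{eq:U} then give
\[
 \Delta(Y\nu)=\{\omega_2-[(2+\nu)Y-4]\omega_1\}\cos\iota,\qquad
 \Delta\ln\Omega_\theta=\tfrac12\omega_1\cos\iota .
\]
The resonance moves by $\Delta\ln r=\hat p\cos\iota$ so as to keep the frequency ratio fixed. Thus
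\begin{equation}
 \hat p\,YD\nu=[(2+\nu)Y-4]\omega_1-\omega_2,\qquad
 \hat\Omega=-g\hat p+\tfrac12\omega_1 .
 \label{eq:tilt}
\end{equation}

\subsection{The mass equation}

\begin{proposition}
\label{prop:mass}
Suppose that $\hat\Omega\neq0$ on a regular branch. With $\nu=Q^{-2}$, define
\begin{equation}
 Z=\frac{2N_2-4\hat pT_2}{\hat\Omega},\qquad
 Z_1=(1-\nu)(Z+\nu)+6\nu P_2,\qquad Z_0=4T_2+3\nu-3Z .
 \label{eq:Z}
\end{equation}
Then $Y=Y(r_c)$ satisfies
\begin{equation}
 \nu(1+2\nu)Y^2+Z_1Y+Z_0=0 .
 \label{eq:quad}
\end{equation}
If in addition
\begin{equation}
 Z_1\geq-2\nu(1+2\nu),
 \label{eq:cond}
\end{equation}
then $Y(r_c)$ is the only root greater than one, and it is simple.
\end{proposition}

\begin{proof}
Set
\begin{equation}
 Z_*=4\bar P+\tfrac43-\tfrac13\zeta+\nu Y .
 \label{eq:Zstar}
\end{equation}
By Eq.~\eqref{eq:abbr}, $YD\nu=\nu Y\zeta-\nu^2Y^2+2\nu U$. Expanding with Eq.~\eqref{eq:U}, one finds that $2gZ_*-YD\nu$ and two thirds of the right side of Eq.~\eqref{eq:T2} both equal
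\[
 8\bar Pg-\tfrac23\zeta(3-Y+\nu Y)+8-\tfrac83Y+\tfrac{14}{3}\nu Y-2\nu Y^2-2\nu U .
\]
Therefore
\begin{equation}
 8T_2=2gZ_*-YD\nu .
 \label{eq:T2short}
\end{equation}
Eliminating $\omega_2$ between Eqs.~\eqref{eq:N2} and \eqref{eq:tilt} gives $4N_2=\omega_1Z_*-\hat p\,YD\nu$. Now insert $\omega_1=2\hat\Omega+2g\hat p$ and use Eq.~\eqref{eq:T2short}. This gives $4N_2=2\hat\Omega Z_*+8\hat pT_2$, so $Z_*=Z$.

Substituting $\zeta=12\bar P+4+3\nu Y-3Z$ in Eq.~\eqref{eq:T2short}, we get
\[
 8T_2=(6-2Y+2\nu Y)Z-\nu Y(12\bar P+4)-2\nu^2Y^2-2\nu U .
\]
With Eq.~\eqref{eq:U}, this is Eq.~\eqref{eq:quad}. Under condition \eqref{eq:cond} the two roots sum to at most $2$. Since $Y(r_c)>1$, the other root is less than one.
\end{proof}

Once $Y$ is known, Eq.~\eqref{eq:circ} gives the enclosed mass, its slope and the redshift in closed form:
\begin{equation}
 m(r_c)=\frac{r_c}{2}\left(1-\frac1Y\right),\qquad
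 \kappa(r_c)=2+\nu-\frac3Y,\qquad
 A(r_c)=\frac{2r_c^2\Omega_c^2}{Y-1}.
 \label{eq:local}
\end{equation}
These relations are exact for every profile. They play the role of the fitted slope relation of Ref.~\cite{Kumari}, and they require no prior matching of the total or enclosed mass.

\section{Global Determination of the Profile}
\label{sec:tomo}

\begin{theorem}
\label{thm:main}
Let two environments have regular branches with the same $Q$ and the same resonance data on $[0,e_*]$.
\begin{enumerate}
\item[(a)] If $\hat\Omega\ne0$ and condition \eqref{eq:cond} holds, then $m$, $A$ and $\omega$ coincide on $\cI$. So do $\rho$ and, where $\rho\neq0$, $\Omega_{\rm m}$.
\item[(b)] The same conclusion holds without these two conditions if the environments have the same $m(r_c)$. In that case $p_0$ and $\Omega_0$ alone determine $m$ and $A$ on $\cI$.
\end{enumerate}
In particular, whenever $\hat\Omega\neq0$, at most two geometries on $\cI$ produce the given data.
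\end{theorem}

We first prove an estimate for a class of linear integral equations. We then show that the difference of two environments satisfies such equations exactly.

\subsection{A singular Abel system}

For a smooth function $H$ on $[-e_*,e_*]$, put $s=ey$ and $y=\cos\psi$, and define
\[
 \av{f}=\frac1\pi\int_0^\pi f\,d\psi,\qquad \cD H=H[-e,s,e],\qquad \cS H=H[-e,e].
\]
Consider $L=(L_1,L_2)$, where
\begin{equation}
 L_jH(e)=\av{a_j\,e\cD H+b_jH'(s)+c_j\cS H+\int_0^{s}d_j(e,y,s')H'(s')\,ds'} .
 \label{eq:L}
\end{equation}
The coefficients $a_j,b_j,c_j$ are smooth functions of $(e,y)\in[0,e_*]\times[-1,1]$, and $d_j$ is smooth in its three arguments.

\begin{lemma}
\label{lem}
Assume the following.
\begin{enumerate}
\item[(i)] The $2\times2$ matrix ${\sf M}_{j\pm}(e)=\pm a_j(e,\pm1)+b_j(e,\pm1)$ is invertible for $0\le e\le e_*$.
\item[(ii)] At $e=0$ one has $b_1=b_2=c_1=0$, $a_1=\alpha_1$, $a_2=\alpha_2y$ and $c_2=\alpha_3$, with constants $\alpha_i$. Moreover $\alpha_1\neq0$, and $\alpha_2S+\alpha_3\neq0$ for all $S\geq\frac12$.
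\end{enumerate}
Then there are an integer $n$ and a constant $C$ such that, for every smooth $H$,
\begin{equation}
 \sup|H'|\leq C\left(|H'(0)|+\|LH\|_{C^n[0,e_*]}\right).
 \label{eq:est}
\end{equation}
The same $n$ and $C$ serve for all coefficients of this form that are close enough in a $C^{n'}$ norm, for some finite $n'$.
\end{lemma}

\begin{proof}
\emph{Step 1: the kernel.} We have $e\cD H=\frac12(H[s,e]-H[-e,s])$, and each first divided difference is a mean value of $H'$. Exchanging integrals gives
\begin{equation}
 L_jH(e)=\av{K_j(e,\psi)H'(e\cos\psi)}.
 \label{eq:kernel}
\end{equation}
The $a_j$ term contributes to $K_j$ the function
\[
 \frac{\sin\psi}{2}\left[\int_\psi^\pi\frac{a_j(e,\cos\psi')}{1-\cos\psi'}\,d\psi'
 -\int_0^\psi\frac{a_j(e,\cos\psi')}{1+\cos\psi'}\,d\psi'\right].
\]
Subtract $a_j(e,1)$ from the first numerator and $a_j(e,-1)$ from the second. The integrands then become smooth, so this function equals
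\[
 \tfrac12(1+y)a_j(e,1)-\tfrac12(1-y)a_j(e,-1)+\sin\psi\times(\text{a smooth function of }e,\psi).
\]
The $b_j$ term contributes $b_j$, and the $c_j$ term contributes $\frac\pi2\av{c_j}\sin\psi$. The $d_j$ term contributes $e\sin\psi\int_0^\psi d_j(e,\cos\psi',ey)\,d\psi'$ for $\psi<\pi/2$, and $-e\sin\psi\int_\psi^\pi d_j(e,\cos\psi',ey)\,d\psi'$ for $\psi>\pi/2$. Thus $K_j$ is smooth on each closed half of $[0,\pi]$, with $K_j(e,0)={\sf M}_{j+}$ and $K_j(e,\pi)={\sf M}_{j-}$.

Let ${\bf v}(s)=(H'(s),H'(-s))$ for $s\ge0$, and let ${\bf f}=\pi{\sf M}^{-1}LH$. Folding the integral at $\psi=\pi/2$ gives ${\bf f}={\bf f}_0+{\bf f}_1$, where
\begin{equation}
 {\bf f}_0=\int_0^{\pi/2}{\bf v}(e\cos\psi)\,d\psi,\qquad
 {\bf f}_1=\int_0^{\pi/2}\sin\psi\,{\sf R}(e,\psi)\,{\bf v}(e\cos\psi)\,d\psi ,
\end{equation}
and ${\sf R}$ is a smooth matrix.

\emph{Step 2: functions vanishing to high order.} Suppose that ${\cal N}=\sup_{s>0}|{\bf v}(s)|/s^n$ is finite, with $n\ge1$. Since $e\,\partial_e{\bf v}(e\cos\psi)=-\cot\psi\,\partial_\psi{\bf v}(e\cos\psi)$, an integration by parts gives
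\[
 e{\bf f}_1'={\sf R}(e,0){\bf v}(e)+\int_0^{\pi/2}\left[e\sin\psi\,\partial_e{\sf R}+\partial_\psi(\cos\psi\,{\sf R})\right]{\bf v}(e\cos\psi)\,d\psi .
\]
Hence $|e{\bf f}_1'|\le C_0{\cal N}e^n$, where $C_0$ does not depend on $n$. Because ${\bf f}_0(0)=0$, Abel's inversion formula \cite{Gorenflo} reads
\[
 {\bf v}(s)=\frac2\pi\int_0^s\frac{s\,{\bf f}_0'(e)}{\sqrt{s^2-e^2}}\,de .
\]
Inserting ${\bf f}_0={\bf f}-{\bf f}_1$, we obtain
\[
 {\cal N}\le I_n\left(C_0{\cal N}+\sup_{e>0}\frac{|e{\bf f}'|}{e^n}\right),\qquad
 I_n=\frac2\pi\int_0^{\pi/2}\cos^{n-1}\psi\,d\psi .
\]
As $I_n\to0$, we may fix $n\ge2$ with $I_nC_0\le\frac12$. Since ${\bf f}=O(e^n)$, Taylor's theorem bounds the supremum by $\|{\bf f}\|_{C^n}$. Therefore ${\cal N}\le C\|LH\|_{C^n}$.

\emph{Step 3: Taylor coefficients.} For $H=s^j$ with $j\ge2$,
\[
 e\cD H=e^{j-1}\sum_{\substack{0\le i\le j-2\\ i\equiv j\ ({\rm mod}\ 2)}}y^i .
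\]
Also $\cS H=e^{j-1}$ for odd $j$, and $\cS H=0$ for even $j$. So $Ls^j=O(e^{j-1})$, and by (ii)
\begin{equation}
 L_1s^{2l}=e^{2l-1}\Big[\alpha_1\sum_{i=0}^{l-1}\av{y^{2i}}+O(e)\Big],\qquad
 L_2s^{2l+1}=e^{2l}\Big[\alpha_2\sum_{i=1}^{l}\av{y^{2i}}+\alpha_3+O(e)\Big].
\end{equation}
Both leading coefficients are nonzero for every $l\ge1$, because $\av{y^2}=\frac12$.

Now let $H$ be any smooth function, and let $H_n$ be its Taylor polynomial of degree $n$. By Eq.~\eqref{eq:kernel}, $L(H-H_n)=O(e^n)$. Comparing the coefficients of $e^{j-1}$ for $j=2,\dots,n$ gives a triangular system with nonzero diagonal. It bounds the coefficients of $H_n'$ by the right side of Eq.~\eqref{eq:est}. Step 2 applied to $H-H_n$ bounds the remainder.

Finally, $C_0$ depends only on $\sup|{\sf M}^{-1}|$ and on a fixed number of derivatives of the coefficients. Once $n$ is fixed, the other constants involve finitely many derivatives and finitely many diagonal entries. This gives the stated uniformity.
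\end{proof}

\subsection{Mass function and lapse}
\label{sec:static}

Consider two environments $w$ and $\tilde w$ with the same $p_0$, $\Omega_0$ and $m(r_c)$. By (R2),
\[
 X(s)=\frac{(1+s)^2}{p_0(s)^2},\qquad -e_*\le s\le e_* ,
\]
is a smooth function with $X'>0$. We use $s$ as a radial coordinate through $x=X(s)$. In both environments the orbit of eccentricity $e$ then covers exactly $-e\le s\le e$. With $s=e\cos\psi$, Eq.~\eqref{eq:Q} and the average of $dt/d\vartheta$ become
\begin{equation}
 Q=\av{\Theta},\qquad \frac{Q}{\Omega_0}=\av{F\Theta},\qquad
 \Theta^2={\cal J}\frac{kY}{xG},\qquad {\cal J}=\frac{X'(s)^2}{4X[-e,s]X[s,e]} .
 \label{eq:Theta}
\end{equation}
All these factors are smooth and positive.

Set $h=\tilde w-w$ and $H=h\circ X$. Equations~\eqref{eq:Yw} and \eqref{eq:local} give $H(0)=H'(0)=0$. The following identities are exact:
\begin{gather}
 \tilde\Theta-\Theta=\Lambda\left[\frac{\tilde k\tilde Y}{\tilde G}\,h[x_-,x,x_+]
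 +\frac{2x\tilde k}{\tilde w}\Big(h_x-\frac{w_x}{w}h\Big)+Y\,h[x_-,x_+]\right],\qquad
 \Lambda=\frac{{\cal J}}{xG(\Theta+\tilde\Theta)},
 \label{eq:dTheta}\\
 \tilde F-F=\frac{h}{x\sqrt k}-\frac{\tilde w\,h[x_-,x_+]}{x\sqrt{k\tilde k}\,\big(\sqrt k+\sqrt{\tilde k}\big)} .
 \label{eq:dF}
\end{gather}
The chain rule for divided differences gives
\begin{equation}
 h_x=\frac{H'}{X'},\qquad h[x_-,x_+]=\frac{\cS H}{X[-e,e]},\qquad
 h[x_-,x,x_+]=\frac{\cD H-X[-e,s,e]\,h[x_-,x_+]}{X[-e,s]X[s,e]} .
 \label{eq:chain}
\end{equation}
By Eq.~\eqref{eq:Yw}, $F$ decreases strictly with $s$. So $F(e,s)-F(e,0)=s\,\Phi(e,s)$, with $\Phi$ smooth and negative. Equality of the data now gives
\begin{equation}
 L_1H:=e\av{\tilde\Theta-\Theta}=0,\qquad
 L_2H:=\av{y\Phi\,e(\tilde\Theta-\Theta)+(\tilde F-F)\tilde\Theta}=0 .
 \label{eq:system}
\end{equation}
We regard the coefficients, which depend on both environments, as fixed smooth functions. Since $H=\int_0^sH'$, the system has the form \eqref{eq:L}. No linearization has been made.

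To check (i), let $d=(x_+-x_-)/2=eX[-e,e]$. Equations~\eqref{eq:dTheta} and \eqref{eq:chain} give, at $s=\pm e$,
\begin{equation}
 {\sf M}_{1\pm}=\frac{\Lambda\tilde k}{X'(\pm e)X[-e,e]}\left(\pm\frac{\tilde Y}{\tilde G}+\frac{2xd}{\tilde w}\right),\qquad
 {\sf M}_{2\pm}=\pm\Phi(e,\pm e)\,{\sf M}_{1\pm}.
\end{equation}
Clearly ${\sf M}_{1+}>0$. At the apocenter $2d\tilde G=\tilde w_x-\tilde k$, and Eq.~\eqref{eq:Yw} yields
\[
 -\frac{\tilde Y}{\tilde G}+\frac{2xd}{\tilde w}=-\frac{\tilde w+x\tilde w_x+x\tilde k}{\tilde G\tilde w}<0 .
\]
Hence
\begin{equation}
 \det{\sf M}=-{\sf M}_{1+}{\sf M}_{1-}\,[\Phi(e,e)+\Phi(e,-e)]\neq0 .
 \label{eq:det}
\end{equation}
Physically, the two turning points can be told apart because they have different values of $dt/d\vartheta$.

To check (ii), note that the explicit factors of $e$ in Eq.~\eqref{eq:system} remove $b_1$, $b_2$ and $c_1$ at $e=0$. There $\alpha_1>0$ and $\alpha_2=\Phi(0,0)\alpha_1<0$, while Eq.~\eqref{eq:dF} gives $\alpha_3<0$. So $\alpha_2S+\alpha_3<0$ for $S\geq\frac12$.

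Lemma~\ref{lem} now gives $H=0$. The functions $A$ and $m$ therefore agree on $\cI$.

\subsection{Frame dragging}

Now let the two environments have the same static geometry on $\cI$ and the same resonance data. Put $h=(\tilde\omega-\omega)w$ and $H=h\circ X$. The relation $\omega(r_c)=\Omega_{\rm n}(0)$ and the second of Eqs.~\eqref{eq:tilt} give $H(0)=H'(0)=0$.

At fixed turning points, Eqs.~\eqref{eq:radial} and \eqref{eq:time} show that the first order corrections to $\Theta$ and to $dt/d\vartheta$ differ between the two environments by $\varepsilon\,\Delta\Theta$ and $\varepsilon\,\Delta F$, where
\begin{equation}
 \Delta\Theta=\frac\Theta2\left(\frac{h[x_-,x,x_+]}{G}+\frac{h[x_-,x_+]}{k}\right),\qquad
 \Delta F=\frac F2\left(\frac hw-\frac{h[x_-,x_+]}{k}\right).
\end{equation}
The displacement $p_1\cos\iota$ is the same in both. Its effect on the frequencies is also the same, because it involves only $w$ and its derivatives on $\cI$. The factor $\varepsilon$ is constant on each orbit and nonzero. Equality of $Q$ and of $\Omega_1$ therefore gives
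\[
 e\av{\Delta\Theta}=0,\qquad \av{y\Phi\,e\,\Delta\Theta+\Theta\,\Delta F}=0 .
\]
This is again a system of the form \eqref{eq:L}, now with $b_j=0$ and $a_1>0$. We have ${\sf M}_{1\pm}=\pm a_1(e,\pm1)\neq0$, and Eq.~\eqref{eq:det} still holds. The signs of $\alpha_1,\alpha_2,\alpha_3$ are unchanged. Lemma~\ref{lem} gives $\tilde\omega=\omega$ on $\cI$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two preceding subsections prove (b), with $\rho$ and $\Omega_{\rm m}$ obtained from Eqs.~\eqref{eq:einstein} and \eqref{eq:drag}. If $\hat\Omega\neq0$, Proposition~\ref{prop:mass} leaves at most two values of $m(r_c)$, and only one under condition \eqref{eq:cond}. This proves the remaining statements.
\end{proof}

The Dehnen and Einasto inspired models of Ref.~\cite{Kumari} are analytic outside the horizon. Among analytic environments, data on an arbitrarily short interval $[0,e_*]$ therefore fix the entire exterior, including the black hole mass, the total mass and the angular momentum. Also, the proof uses $\Omega_{\rm n}$ only through order $e^2$. The rest of that function is a prediction, and it can be used to test the assumptions on the metric.

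\subsection{Stability}

\begin{theorem}
\label{thm:stable}
Let an environment have a regular branch with $\hat\Omega\neq0$ that satisfies condition \eqref{eq:cond}. There are integers $n,n'$ and a constant $C$ with the following property. Every environment sufficiently close to it in $C^{n'}$, on a fixed neighborhood of $\cI$, has a nearby regular branch, and
\begin{equation}
 \sup_{\cI}\left(|\tilde m-m|+|\tilde A-A|\right)\le C\,{\cal E},
\end{equation}
where
\[
 {\cal E}=\|\Delta p_0\|_{C^n}+\|\Delta\Omega_0\|_{C^n}+|\Delta\hat p|+|\Delta\hat\Omega|+|\Delta N_2|
\]
and $\Delta$ denotes the difference between the two sets of data.
\end{theorem}

\begin{proof}
Conditions (R1) and (R2) are open, so the nearby branch exists. Since $n\ge2$, the coefficients of Eq.~\eqref{eq:quad} change by $O({\cal E})$. The physical root is simple and the other root is below one, so $Y$ at the circular resonance also changes by $O({\cal E})$. Equation~\eqref{eq:local} and $|\tilde r_c-r_c|\le{\cal E}$ then give $|H(0)|+|H'(0)|\le C{\cal E}$, with $H$ as in Sec.~\ref{sec:static}.

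Evaluate the second environment on the orbits $(p_0(e),e)$ of the first. These are bound orbits, because $\tilde G$ is close to $G$. By the mean value formula in $p$, the quantities $\langle\tilde\Theta\rangle$ and $\langle\tilde F\tilde\Theta\rangle$ differ from their values on the second branch by $O({\cal E})$ in $C^n$, provided $n'$ is large enough. The two equations \eqref{eq:system} therefore hold with right sides that are $O({\cal E})$ in $C^n$. Write $H=H(0)+\int_0^sH'$ and move the terms containing $H(0)$ to the right. The uniform form of Lemma~\ref{lem} gives $\|H\|_{C^1}\le C{\cal E}$, and Eq.~\eqref{eq:Yw} converts this into the stated bound.
\end{proof}

\subsection{Location and nodal precession ratio only}
\label{sec:ratio}

The observables of Ref.~\cite{Kumari} are $p$ and $\Pi$, and they contain no absolute frequency. They also suffice, at the price of a rotation law and three constants.

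\begin{theorem}
\label{thm:ratio}
Let two environments obey $\Omega_{\rm m}=\eta\omega$ and have regular branches with the same $Q$, $p_0(e)$ and $\Pi(e)$. Let them share the constants $\eta$, $m(r_c)$ and $(D\omega/\omega)(r_c)$. Suppose that in the first environment $\omega>0$ on $\cI$, and that $f=r^2\omega/A$ satisfies
\begin{equation}
 D\ln f<0\ \text{ on }\cI,\qquad -D\ln f>\nu Y\ \text{ at }r_c .
 \label{eq:fcond}
\end{equation}
Then $m$ and $\omega/\sqrt A$ coincide on $\cI$.
\end{theorem}

\begin{proof}
A constant rescaling of $t$ preserves the data and Eq.~\eqref{eq:drag}, so we may assume $\tilde A(r_c)=A(r_c)$. Take $H$ as in Sec.~\ref{sec:static}. Then $H(0)=H'(0)=0$, and $H''(0)=0$ because $\nu(r_c)$ is shared. The values of $\Omega_c$, and hence of $\omega(r_c)=\Pi(0)\Omega_c$ and $D\omega(r_c)$, also agree.

Subtract the two copies of Eq.~\eqref{eq:drag}. The difference $\tilde\omega-\omega$ solves a linear second order equation with zero initial data at $s=0$. Its source is a combination of $H$, $H'$ and $H''$ with smooth coefficients. Variation of constants and one integration by parts give
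\[
 \tilde\omega-\omega=\int_0^s\Gamma(s,s')H'(s')\,ds'
\]
with $\Gamma$ smooth.

Since $Q\Pi=\av{\omega F\Theta}$, we can repeat Sec.~\ref{sec:static} with $\omega F$ in place of $F$. The extra term $(\tilde\omega-\omega)\tilde F\tilde\Theta$ contributes only to $d_2$. The first condition in Eq.~\eqref{eq:fcond} makes $\Phi$ positive, so Eq.~\eqref{eq:det} holds. At $e=0$,
\[
 \alpha_2=\frac{\omega F\Theta\,(\ln f)_x}{2GX'},\qquad
 \alpha_3=-\frac{\omega F\Theta}{2kX'},\qquad
 \frac{\alpha_2}{\alpha_3}=\frac{2D\ln f}{\nu Y}<-2 ,
\]
where we used $\nu=4xG/(kY)$. Thus $\alpha_2S+\alpha_3\neq0$ for $S\ge\frac12$. Lemma~\ref{lem} gives $H=0$, and then $\tilde\omega=\omega$.
\end{proof}

\section{Relation to Inspiral Measurements}
\label{sec:scope}

Three points limit the observational meaning of these theorems.

First, infinitely many data are necessary. Take any $N$ observables that depend continuously on the profile, such as the six of Ref.~\cite{Kumari}, and any interval on which $\rho>0$. Perturb $m$ by combinations of $N+1$ independent smooth functions supported in that interval, with coefficients on a small sphere. The Borsuk--Ulam theorem \cite{Borsuk} gives two antipodal perturbations with identical observables. Both have nonnegative density and the same total mass. No finite network can therefore determine a free profile.

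Second, the interval $\cI$ cannot be enlarged for smooth profiles, because the data depend only on the metric on $\cI$. It can nevertheless include radii that stable circular orbits do not reach. For example, the resonant pericenters sampled in Ref.~\cite{Kumari} extend down to $5.63$ black hole masses.

Third, one inspiral samples a resonance surface only where it crosses it, and $(p,e,\iota)$ are geometric labels that a detector does not measure directly. Our results show that the surface contains the whole geometry. They do not show how accurately it can be measured. The constants in Theorem~\ref{thm:stable} are not explicit, and Eq.~\eqref{eq:Z} divides by a quantity proportional to the spin. There is thus no conflict with the poor conditioning found in Ref.~\cite{Kumari}, where $e$ and $\iota$ were among the unknowns on a single slice.

\section{Verification of the Hypotheses and Limiting Cases}
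\label{sec:checks}

\subsection{Vacuum and dilute environments}

For a Schwarzschild black hole of mass $M$, the frequency ratio is \cite{Darwin}
\[
 \cQ=\av{\left[1-\frac{M(3+y)}{r_p}-\frac{M(3-y)}{r_a}\right]^{-1/2}},
\]
where $r_p$ and $r_a$ are the pericenter and apocenter. It has negative partial derivatives with respect to both. At fixed $e$ it decreases from infinity at the separatrix to one at large $p$. Each $Q>1$ therefore has a unique branch. Along it $r_p$ and $r_a$ move in opposite directions while $r_a/r_p$ increases. The branch is thus regular for every $e_*<1$.

With $\omega=2J/r^3$ and $\Pi_0=\Pi(0)$, the formulas above give
\begin{equation}
 Y=\frac{3}{2+\nu},\quad \zeta=\frac1\nu,\quad P_2=\frac{1-\nu}{24\nu},\quad
 \hat\Omega=\frac32\Pi_0\left(\frac{r_c}{M}-3\right),\quad
 Z=\frac{19}{6}-\frac{1}{6\nu}+\frac{3\nu}{2+\nu}.
\end{equation}
Hence $\hat\Omega\ne0$ for $J\neq0$, and $Z_1=(1-\nu)(Z+\nu+\frac14)>0$ for $1<Q\le\sqrt{20}$. This range contains $3{:}2$, $5{:}3$ and $2{:}1$. Condition \eqref{eq:fcond} holds as well, because $D\ln f=-Y$. These strict inequalities persist under small perturbations. For each fixed $e_*<1$, the theorems therefore apply on all three surfaces of every environment close enough to this vacuum solution.

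The $2{:}1$ surface gives a check on the mass equation. There
\[
 P_2=\tfrac18,\qquad T_2=\tfrac{15}{16},\qquad N_2=-\tfrac58\Pi_0,\qquad \hat p=-6\Pi_0,\qquad \hat\Omega=\tfrac{15}{2}\Pi_0 .
\]
Equation~\eqref{eq:quad} becomes $(3Y-4)(Y+8)=0$, which returns $m=r_c/8$ as it should.

\subsection{The Dehnen benchmark}

In units of the black hole mass, the fixed global sequence of Ref.~\cite{Kumari} is
\begin{equation}
 m=1+m_{\rm h},\qquad m_{\rm h}=\mu\left(\frac{r}{r+100}\right)^{3-\gamma}\left(1-\frac2r\right)^2,
 \label{eq:dehnen}
\end{equation}
with $\mu=1$ and $\gamma\in\{0.5,1,1.5,2\}$. The rotation law is $\Omega_{\rm m}=\eta\omega$, and $\omega\sim2J/r^3$ at infinity.

\begin{proposition}
\label{prop:dehnen}
Let $0\le\mu\le1$, $0\le\gamma\le2$, $0\le\eta\le1$ and $J\neq0$. Then the environment \eqref{eq:dehnen} has a regular $3{:}2$ branch for some $e_*>0$, with $9<r_c<11$, $\hat\Omega\neq0$ and $Z_1>0$. Theorems~\ref{thm:main}(a) and \ref{thm:stable} therefore apply to it.
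\end{proposition}

\begin{proof}
\emph{A formula for $\bar P$.} Expand the $\psi$ average of $(kxY/\hat G)^{1/2}$ with Eqs.~\eqref{eq:kexp} and \eqref{eq:Gexp}. The resonance condition at order $e^2$ is
\[
 24\sigma\bar P=(\lambda-4)(4\nu Y-4-2u)-3D\lambda-2\lambda^2+10\lambda-8-12u+3u^2+6Du .
\]
Inserting $\lambda=\nu Y+\sigma+u$ and $Du=u(Y-3/Y)+\nu Y(\sigma+u)-\nu\sigma$ gives
\begin{align}
 24\sigma\bar P={}&2(1-\nu Y)(4-\nu Y)+u\left(2-2\nu Y-u+3Y-\frac9Y\right)\nonumber\\
 &+3\sigma(2-2u-\nu)+\sigma^2-\frac{3D^2\nu}{\nu}.
 \label{eq:Pbar}
\end{align}

\emph{Bounds on the profile.} On $9\le r\le11$ we have $m_{\rm h}\le0.67\times10^{\gamma-3}$. The logarithmic slope
\[
 \kappa_{\rm h}=(3-\gamma)\frac{100}{r+100}+\frac{4}{r-2}
\]
lies between $0.9(3-\gamma)+\frac49$ and $3-\gamma+\frac47$. Differentiation gives $-\kappa_{\rm h}^2<D\kappa_{\rm h}<0$ and $D^2\kappa_{\rm h}\le\frac{11}{7}|D\kappa_{\rm h}|$. Hence $D^jm\le m_{\rm h}\kappa_{\rm h}^j$ for $j=1,2,3$. The resulting upper bounds are largest at $\gamma=2$, so
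\[
 0\le Dm\le0.11,\qquad 0\le D^2m\le0.17,\qquad D^3m\le0.27 .
\]
It follows that $\nu(9)\le\frac13+0.11<\frac49$. Also $\nu(11)=\frac5{11}+m_{\rm h}(\kappa_{\rm h}/m-\frac6{11})>\frac49$. So $\nu=\frac49$ has a root $r_c$ in between.

At this root $0\le\kappa\le0.11$, $6z=\frac59+\kappa$, $Y=3/(\frac{22}{9}-\kappa)$ and $u=-(Y-1)(1-\kappa)$. Thus
\[
 1.22<Y<1.29,\qquad 0.54<\nu Y<0.58,\qquad -0.29<u<0 .
\]
Differentiating $\nu=1-6z+\kappa$ gives
\begin{align*}
 D\nu&=\tfrac59+\tfrac49\kappa-2\kappa^2+D^2m/m\in[0.55,0.76],\\
 D^2\nu&=-6z[(1-\kappa)^2+D\kappa]+D^3m/m-3\kappa D^2m/m+2\kappa^3<0 ,
\end{align*}
where the second line uses $D\kappa\ge-\kappa^2$. The root is simple, so it starts a regular branch. Moreover $0<\sigma\le1.71$.

\emph{The sign of $Z_1$.} All terms on the right of Eq.~\eqref{eq:Pbar} are now nonnegative. Therefore $\bar P\ge(2-\nu)/8=\frac7{36}$ and $P_2\ge-\frac{11}{36}$. From Eq.~\eqref{eq:Zstar},
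\[
 Z_*=4\bar P+\tfrac43+\tfrac23\nu Y-\tfrac13\sigma+\tfrac23u>1.7 .
\]
Once $\hat\Omega\neq0$ is known we have $Z=Z_*$, and then $Z_1>\frac59(1.7+\frac49)-\frac83\cdot\frac{11}{36}>0$.

\emph{The sign of $\hat\Omega$.} By linearity we may take $J>0$, so that $\omega>0>D\omega$ at large $r$. With a positive integrating factor $I$, Eq.~\eqref{eq:drag} says that $D(I\,D\omega)$ is a nonnegative multiple of $\omega$. Both signs therefore persist inward to $r_c$, and there $\omega_2\ge-(3-z\kappa Y)\omega_1$. Since $(2+\nu)Y\ge3$ and $z\kappa Y<0.02$, Eq.~\eqref{eq:tilt} gives $\hat p\,YD\nu\le-1.98|\omega_1|$. Finally $YD\nu<1$ and $g>1.4$, so $\hat\Omega>(1.4\times1.98-0.5)|\omega_1|>0$.
\end{proof}

We have not determined how far in eccentricity condition (R2) extends for $\mu=1$. This affects only the size of $\cI$. Among analytic environments, Proposition~\ref{prop:dehnen} already identifies each benchmark throughout its exterior.

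\section{Conclusion}
\label{sec:conclusion}

One regular polar to radial resonance surface, with its frequencies, determines a slowly rotating environment of vanishing radial pressure wherever the resonant orbits go, provided $\hat\Omega\neq0$ and inequality \eqref{eq:cond} holds. The circular limit fixes the enclosed mass through a quadratic equation. Growing eccentricity then fixes the static geometry on both sides of the circular radius, and the inclination dependence fixes the frame dragging. The profile sensitivity found in Ref.~\cite{Kumari} thereby becomes a uniqueness theorem for arbitrary smooth profiles, and it covers the Dehnen benchmarks of that work.

The main question left open is whether the locations of several resonance surfaces, with no frequency information, also determine the profile. Radial pressure, second order rotation and the passage from geodesic data to measured waveforms lie outside the present analysis.

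\end{document}
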